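# Summing the Orbifold Saddles of the Black Hole Farey Tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the elliptic genus of ${\rm Hilb}^k(K3)$ is a sum over the saddles $(AdS_3\times S^3)/\mathbb Z_N$ and their $SL(2,\mathbb Z)$ images. The sum converges if and only if the chemical potential $z$ is a torsion point. At torsion points, which include the NS sector, it equals the genus up to an explicit Bessel series. This gives an exact Farey tail that needs no polar coefficients. At all other points the sum diverges, but a truncation has error $\exp O(\sqrt{k\log k})$. We also derive the $k\to\infty$ phase diagram and the distribution of zeros for all complex $(\tau,z)$.

## 1. Introduction and Summary

The AdS/CFT correspondence predicts that the elliptic genus $\chi_k(\tau,z)$ of the D1/D5 system, with target ${\rm Hilb}^k(K3)$, is a sum over Euclidean geometries. Dijkgraaf, Maldacena, Moore and Verlinde [1] gave this prediction an exact form. They wrote the nonpolar coefficients of $\chi_k$ as sums over an $SL(2,\mathbb Z)$ family of black holes, and drew from this a phase diagram at large $k$. Manschot and Moore [2] later found a regularized series for $\chi_k$ itself. Both formulae take the polar coefficients as input. There are of order $k^2$ of these, and they must be supplied anew for each $k$.

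Two recent papers point to a formula without this input. Cassani, Ruipérez and Turetta [3] studied the saddles $(AdS_3\times S^3)/\mathbb Z_N$ and their modular images, and matched their actions with terms of the Farey tail. Lee and Li [4] matched the one-loop partition functions of the horizonless orbifolds with residues of the grand canonical genus. They expressed each polar coefficient as a finite sum of such residues, using a contour that depends on the charge.

A basic question remains. Fix $(\tau,z)$ and add all the saddles, each with its complete residue. Does the sum converge, and does it equal $\chi_k$? We answer this for every $k$, $\tau$ and $z$.

The mechanism is easiest to see for a modular form $f(s)$ of negative weight. If $f$ has poles only at the cusps, like $1/\Delta$, its Fourier coefficients are sums of Bessel functions [5]. If it has poles only in the upper half plane, like $1/E_6$, they are convergent sums of residues [6]. In general both sums appear (see [7]). In [1] the variable $s$ is the modular parameter of the boundary torus. We take it instead to be conjugate to $k$, so that $f$ is the reciprocal Igusa cusp form restricted to a line. We show that $f$ is modular when $z$ is a torsion point. For other $z$, some of its poles correspond to nearly degenerate abelian surfaces, and the residues there are enormous.

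Write $z=\alpha\tau+\beta$ with $\alpha,\beta$ real, and put $Z_k=e^{2\pi ik\alpha z}\chi_k$. In section two we attach to each saddle $P$ an explicit amplitude $W_{k-1}(P)$. The set of saddles does not depend on $k$. In section three we state the main results.

* If $(\alpha,\beta)\in\mathbb Q^2\setminus\mathbb Z^2$, then
$$Z_k=\hat\phi\,\Big(\sum_P W_{k-1}(P)+\mathcal B_{k-1}\Big). \tag{1.1}$$
Here $\hat\phi$ is independent of $k$, $\mathcal B$ is an explicit Bessel series, and both series converge absolutely. The saddles alone are not exact, since $\mathcal B$ does not vanish. Finitely many torsion values determine $\chi_k$ for all $z$.
* If $(\alpha,\beta)\notin\mathbb Q^2$, the amplitudes are unbounded. The sum diverges in every order.
* In both cases a truncated sum gives $Z_k$ with error $\exp O(\sqrt{k\log k})$.

In section four we show that the large $k$ free energy is governed by
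$$F(\tau,z)=\max_{\gcd(c,d)=1}\frac{{\rm Im}\,\tau}{|c\tau+d|^2}\;\psi(\alpha d-\beta c),\qquad \psi(x)=\{x\}(1-\{x\}), \tag{1.2}$$
where $\{x\}$ is the fractional part. This extends the phase diagram of [1] from $z=\tau/2$ to all $z$, and corrects it at $z=\tau/2$.

Residues of the Igusa form have long been used to count dyons [8], and poles in the fugacity of a symmetric product were related to bulk geometries in [9]. To our knowledge, the convergence criterion, formula (1.1), the truncation bound, and (1.2) at general $z$ are new. The word "saddle" reflects the interpretation in [3,4], but no proof depends on it. The longer proofs are in appendices B–D.

## 2. The Grand Canonical Genus and its Saddles

### 2.1. The Igusa cusp form

Let $e(x)=e^{2\pi ix}$, $t={\rm Im}\,\tau$ and $\Lambda=\mathbb Z\tau+\mathbb Z$. Appendix A lists the special functions we use, including the Jacobi form $\phi$, which vanishes exactly for $z\in\Lambda$. For large ${\rm Im}\,\sigma$ the symmetric product formula [10] reads
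$$\sum_{k\ge0}\chi_k(\tau,z)\,e((k-1)\sigma)=\frac{\phi(\tau,z)}{\Phi(\tau,z,\sigma)}, \tag{2.1}$$
where $\Phi$ is the Igusa cusp form. For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\mathbb Z)$ put
$$\tau'=\frac{a\tau+b}{c\tau+d},\qquad z'=\frac z{c\tau+d},\qquad \sigma'=\sigma-\frac{cz^2}{c\tau+d}.$$
We use three standard facts [11].

(i) $\Phi$ is a Siegel cusp form of weight 10 in $\Omega=\begin{pmatrix}\tau&z\\z&\sigma\end{pmatrix}$. In particular it is invariant under integral translations and under $\Omega\to U\Omega U^T$ for $U\in GL(2,\mathbb Z)$. Also $\Phi(\tau',z',\sigma')=(c\tau+d)^{10}\Phi(\tau,z,\sigma)$, and $(\det{\rm Im}\,\Omega)^5|\Phi|$ is bounded.

(ii) $\Phi=e(\sigma)\phi(\tau,z)+O(e(2\sigma))$ as $\sigma\to i\infty$, and $\Phi=(2\pi iz)^2\Delta(\tau)\Delta(\sigma)+O(z^4)$ as $z\to0$.

(iii) The zero set of $\Phi$ is the $Sp(4,\mathbb Z)$ orbit of $\{z=0\}$. Its components are
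$$\ell_1(\tau\sigma-z^2)+\ell_2\sigma+\ell_3z+\ell_4\tau+\ell_5=0,\qquad \ell_i\in\mathbb Z,\quad \ell_3^2-4\ell_2\ell_4+4\ell_1\ell_5=1. \tag{2.2}$$

For $z\in\Lambda$, $|Z_k|$ is the Euler number of ${\rm Hilb}^k(K3)$, which is $e^{O(\sqrt k)}$. Assume now that $z\notin\Lambda$, and define
$$m=k-1,\qquad \hat\phi=e(\alpha z)\phi(\tau,z),\qquad f_{\tau,z}(s)=\frac1{\Phi(\tau,z,s+\alpha z)}.$$
Since $\det{\rm Im}\,\Omega=t\,{\rm Im}\,s$, the function $f$ is meromorphic on ${\rm Im}\,s>0$. It has period one, and for large $T$
$$Z_k=\hat\phi\int_{iT}^{iT+1}f(s)\,e(-ms)\,ds. \tag{2.3}$$

The coordinates of $(\tau',z')$ are $t'=t/|c\tau+d|^2$ and $\alpha'=\alpha d-\beta c$. One checks that $\sigma'-\alpha'z'=\sigma-\alpha z$. Hence (i) gives
$$f_{\tau,z}(s)=(c\tau+d)^{10}f_{\tau',z'}(s),\qquad f_{\tau,z+\mu\tau+\lambda}(s+\mu\beta-\lambda\alpha)=f_{\tau,z}(s) \tag{2.4}$$
for $\mu,\lambda\in\mathbb Z$. In particular $Z_k$ is modular invariant.

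### 2.2. The saddles

**Definition.** A *saddle* $P$ consists of the following data.

1. A coprime pair $\pm(c,d)$, for which we fix a matrix $\gamma$ with bottom row $(c,d)$.
2. A Farey interval $u_1/n_1<\alpha'<u_2/n_2$, where $n_i>0$ and $u_2n_1-u_1n_2=1$.
3. An integer $j$ modulo $N:=n_1n_2$.

To $P$ we attach
$$s_P=\frac{(u_1n_2+u_2n_1)z'-u_1u_2\tau'-j}{N}-\alpha'z',$$
$$\tau_1=\frac{u_2\tau'-n_2(z'+j)}{n_1},\qquad \tau_2=\frac{n_1(z'-j)-u_1\tau'}{n_2}.$$
Its *height* and *amplitude* are
$$h_P={\rm Im}\,s_P=t'\Big(\alpha'-\frac{u_1}{n_1}\Big)\Big(\frac{u_2}{n_2}-\alpha'\Big), \tag{2.5}$$
$$W_m(P)=(c\tau+d)^{10}\,e(-ms_P)\;\frac{m+n_2^2E_2(\tau_1)+n_1^2E_2(\tau_2)}{N^2\,\Delta(\tau_1)\Delta(\tau_2)}. \tag{2.6}$$

The saddles with $N=1$ form the black hole family of [1]. Those with $c=0$ are the linear poles of [4], where the labelling by Farey intervals also appears.

**Lemma.** *The poles of $f$ modulo one are the points $s_P$. They are distinct and double, and $-2\pi i\,{\rm Res}_{s_P}\,f(s)e(-ms)=W_m(P)$.*

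*Proof.* If $\ell_1=\ell_2=0$, then (2.2) says that $z\in\Lambda$. Otherwise write $(\ell_1,\ell_2)=N(c,d)$ with $N>0$, and $\ell_4\tau+\ell_5=\ell(a\tau+b)+j(c\tau+d)$. Dividing (2.2) by $c\tau+d$ gives
$$N\sigma'+\ell_3z'+\ell\tau'+j=0,\qquad \ell_3^2-4N\ell=1.$$
An integral polynomial $Nx^2+\ell_3x+\ell$ of discriminant one factors uniquely as $(n_1x-u_1)(n_2x-u_2)$ with $n_i>0$ and $u_2n_1-u_1n_2=1$. The solution is $s=s_P$. By (2.5) it lies in the upper half plane exactly when the interval contains $\alpha'$ in its interior. The shift $j\to j+N$ sends $s_P$ to $s_P-1$.

By (ii), no other component meets $\{z=0\}$. By symmetry the components are disjoint, so the $s_P$ are distinct modulo one.

Now apply $U=\begin{pmatrix}u_2&-n_2\\-u_1&n_1\end{pmatrix}$ to $\Omega'$. At $s=s_P+\epsilon$ the diagonal entries are $\tau_1+n_2^2\epsilon$ and $\tau_2+n_1^2\epsilon$, and the off-diagonal entry is $j-N\epsilon$. By (ii) and (2.4),
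$$f(s_P+\epsilon)=\frac{(c\tau+d)^{10}\,(1+O(\epsilon^2))}{(2\pi iN\epsilon)^2\,\Delta(\tau_1+n_2^2\epsilon)\,\Delta(\tau_2+n_1^2\epsilon)}.$$
The residue follows from $\Delta'=2\pi iE_2\Delta$. ∎

Since $h_P\le t'/4N^2$, only finitely many saddles lie above a given height. Lowering the contour in (2.3) to a height $\eta$ that is not one of the $h_P$ gives
$$\frac{Z_k}{\hat\phi}=\sum_{h_P>\eta}W_m(P)+\int_{i\eta}^{i\eta+1}f(s)\,e(-ms)\,ds. \tag{2.7}$$
At fixed $\eta$ the integral is $O(e^{2\pi m\eta})$. The sum over saddles is therefore always an asymptotic expansion at large $k$. The issue is the limit $\eta\to0$ at fixed $k$.

## 3. The Sum over Saddles

### 3.1. An exact formula at torsion points

We first define the Bessel series for $z=1/\nu$, where $\nu\ge2$. Given coprime integers $C\ge1$ and $D$, choose $A$ with $AD\equiv1\pmod C$. Put
$$\delta=\gcd(C,\nu),\qquad C_1=C/\delta,\qquad \nu_1=\nu/\delta,$$
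and choose integers $p_1,p_2$ with $\nu_1p_2-C_1p_1=1$. Set
$$\tilde\tau=\nu_1^2\tau+\frac{AC_1}{\delta},\qquad \tilde z=\nu_1p_1\tau+\frac{Ap_2}{\delta},\qquad \rho=p_1^2\tau+\frac{Ap_1(1+\nu_1p_2)}{\nu\nu_1}. \tag{3.1}$$
Then
$$\mathcal B_m(\tau,\tfrac1\nu)=-(2\pi)^{12}\sum_{C\ge1}\frac{\tilde I_{11}\big(4\pi\sqrt m/(C\nu_1)\big)}{C^{12}\,\nu_1^{22}}\sum_{D\in(\mathbb Z/C\mathbb Z)^*}\frac{e\Big(\frac{mD}{C}-\frac{A}{C\nu_1^2}-\rho\Big)}{\phi(\tilde\tau,\tilde z)}. \tag{3.2}$$
The proof will show that the summands are finite and independent of the choices made.

The modular group acts transitively on the points of exact order $\nu$. For any such $z$ we can thus choose $\gamma$ with $z'=1/\nu+\mu\tau'+\lambda$. In accordance with (2.4) we set
$$\mathcal B_m(\tau,z)=(c\tau+d)^{10}\,e(-m\mu/\nu)\,\mathcal B_m(\tau',\tfrac1\nu).$$

**Theorem 1.** *Let $z$ have order $\nu\ge2$ in $\mathbb C/\Lambda$, and let $k=m+1\ge1$. Then*
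$$Z_k(\tau,z)=\hat\phi\,\Big(\sum_PW_m(P)+\mathcal B_m(\tau,z)\Big), \tag{3.3}$$
*and both series converge absolutely. As $m\to\infty$ in at least one residue class modulo $\nu$,*
$$|\mathcal B_m|\asymp m^{-23/4}e^{4\pi\sqrt m/\nu}.$$

The proof is in appendix B.

**Remarks**

1. Only finitely many orbifold orders occur in (3.3). Indeed $1=n_2(n_1\alpha'-u_1)+n_1(u_2-n_2\alpha')$, and each bracket is at least $1/\nu$. Hence $n_1+n_2\le\nu$.

2. Theorem 1 determines the genus at every $z$. In the theta decomposition $\chi_k=\sum_\mu h_\mu(\tau)\theta_{\mu,k}(\tau,z)$, put $z=j/2k$ and invert the finite Fourier transform. This gives
$$\chi_k(\tau,z)=\frac1{2k}\sum_{j,\mu\ {\rm mod}\ 2k}e\Big(-\frac{j\mu}{2k}\Big)\,\frac{\theta_{\mu,k}(\tau,z)}{\theta_{\mu,k}(\tau,0)}\;\chi_k\Big(\tau,\frac j{2k}\Big). \tag{3.4}$$
The denominators are nonzero by the triple product identity. The term $j=0$ is the Euler number, and all the others are given by (3.3).

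### 3.2. The Neveu–Schwarz sector

The two NS genera are
$$Z_k(\tau,\tfrac\tau2)=\chi_k(-\tfrac1\tau,\tfrac12),\qquad Z_k(\tau,\tfrac{\tau+1}2)=\chi_k(-\tfrac1{\tau+1},\tfrac12).$$
It therefore suffices to take $z=1/2$. There is then one saddle for each $\pm(c,d)$ with $c$ odd. Choosing $\gamma$ with $4\mid a$, we find $s_P\equiv\tau'/4$ and $\tau_1\equiv\tau_2\equiv\tau'/2$ modulo one. Theorem 1 becomes
$$\frac{\chi_k(\tau,\frac12)}{\phi(\tau,\frac12)}=\sum_{\substack{c>0\ {\rm odd}\\ \gcd(c,d)=1}}(c\tau+d)^{10}\,e\Big(-\frac{m\tau'}4\Big)\frac{m+2E_2(\tau'/2)}{\Delta(\tau'/2)^2}+\mathcal B_m, \tag{3.5}$$
where
$$-\frac{\mathcal B_m}{(2\pi)^{12}}=\sum_{C\ {\rm odd}}\frac{Kl(m,-4^{-1};C)\,\tilde I_{11}(2\pi\sqrt m/C)}{2^{22}\,C^{12}\,q\,\phi(4\tau,2\tau)}+\sum_{C\ {\rm even}}\frac{Kl(m,-1;C)\,\tilde I_{11}(4\pi\sqrt m/C)}{C^{12}\,\phi(\tau+\frac C4,\frac12)}.$$

The case $k=1$ gives an exact check. The saddle sum is then built from Eisenstein series, and the Kloosterman sums reduce to the Möbius function. Using $(2\pi)^{12}/(11!\,\zeta(12))=65520/691$, one finds
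$$\sum_PW_0(P)=\frac{q^{-3}-177148\,q^{-1}+O(1)}{64\cdot691},\qquad \mathcal B_0=\frac{-q^{-3}+252\,q^{-1}+O(1)}{64\cdot691}.$$
The total is $-4q^{-1}+O(1)$. This agrees with $\chi_1(\tau,\frac12)=16+O(q)$ and $\phi(\tau,\frac12)=-4q+O(q^2)$. Without $\mathcal B_0$ the genus would have a spurious pole at $q=0$.

### 3.3. Non-torsion points

The hypothesis of Theorem 1 cannot be weakened.

**Theorem 2.** *Let $z$ have infinite order in $\mathbb C/\Lambda$, and let $m\ge0$. There are $\kappa>0$ and infinitely many saddles, all with $N=1$, such that*
$$|W_m(P)|>\exp\big(\kappa\,h_P^{-1/5}\big).$$
*In particular $\sum_PW_m(P)$ diverges in every order.*

The divergence thus already occurs among the smooth black holes. Nevertheless the saddles account for all the exponential growth in $k$.

**Theorem 3.** *Fix $\tau$ and any $z\notin\Lambda$. There are heights $\eta_k\asymp\sqrt{(\log k)/k}$ and a constant $K$ such that, for all large $k$,*
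$$\Big|Z_k-\hat\phi\sum_{h_P>\eta_k}W_{k-1}(P)\Big|\le\exp\big(K\sqrt{k\log k}\big).$$

These theorems are proved in appendices C and D.

## 4. Large $k$ Phase Transitions

Let $F$ be as in (1.2). For each $\gamma$ and each $n\in\mathbb Z$, consider the holomorphic function
$$\sigma_{\gamma,n}=\frac{cz^2}{c\tau+d}+(2n+1)z'-n(n+1)\tau'.$$
Its imaginary part is $\alpha^2t+t'(\alpha'-n)(n+1-\alpha')$. Therefore
$$V:=F+\alpha^2t=\max_{\gamma,n}\,{\rm Im}\,\sigma_{\gamma,n}.$$
We call *walls* the set of points where $z\in\Lambda$, or where two different pairs $\pm(c,d)$ attain the maximum in (1.2).

**Theorem 4.**

*(a) At every point, $\limsup_k\,(2\pi k)^{-1}\log|Z_k|=F$.*

*(b) Off the walls, a single saddle $P$ with $N=1$ dominates. Locally uniformly,*
$$Z_k=\hat\phi\,W_{k-1}(P)\,\big(1+O(e^{-\kappa k})\big)\qquad\text{for some }\kappa>0.$$

*(c) The functions $(2\pi k)^{-1}\log|\chi_k|$ converge to $V$ in $L^1_{\rm loc}$. This holds on the whole $(\tau,z)$ space, on each slice of fixed $\tau$, and on each slice of fixed $(\alpha,\beta)\notin\mathbb Z^2$.*

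*(d) On each such slice, the zeros of $\chi_k$ accumulate only on the walls. Their counting measure, divided by $k$, converges weakly to $\nabla^2V$. On a smooth wall between $\sigma_{\gamma,n}$ and $\sigma_{\tilde\gamma,\tilde n}$, this is the line density $|d\,{\rm Re}(\sigma_{\gamma,n}-\sigma_{\tilde\gamma,\tilde n})|$.*

*Proof.* For $z\in\Lambda$ both sides of (a) vanish. Let $z\notin\Lambda$. Every Farey interval lies inside some $[n,n+1]$, and (2.5) decreases strictly when the interval shrinks. So the highest poles of $f$ have $N=1$, and their height is $F>0$. Part (a) is now the Cauchy–Hadamard formula for the power series in $e(s)$.

At a point off the walls, choose $\eta$ below $F$ and above all other heights. For nearby $(\tau,z)$, the function $f$ is uniformly bounded on ${\rm Im}\,s=\eta$. By the argument principle it has just one double pole above this line. Since $|W_m(P)|\asymp m\,e^{2\pi mF}$ for large $m$, (2.7) proves (b).

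The walls have measure zero, also on each slice. For fixed $\tau$, different $\sigma_{\gamma,n}$ differ by nonconstant polynomials in $z$, because the quadratic coefficient determines $\pm(c,d)$ and the linear one then determines $n$. For fixed $(\alpha,\beta)$, the walls lie on the curves
$$\psi(\alpha d-\beta c)\,|\tilde c\tau+\tilde d|^2=\psi(\alpha\tilde d-\beta\tilde c)\,|c\tau+d|^2, \tag{4.1}$$
which are hyperbolic geodesics.

The functions in (c) are plurisubharmonic. They are locally uniformly bounded above by (2.3) away from $z\in\Lambda$, and then everywhere by the maximum principle in $z$. By (b) they converge to $V$ almost everywhere. A sequence of subharmonic functions that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [12]. Applying this to every subsequence proves (c).

Part (b) excludes zeros on compact sets off the walls for large $k$. Taking the Laplacian in (c) gives the limiting measure. The line density follows because $\nabla^2\max({\rm Im}\,w,0)$ is Lebesgue measure on the real $w$ axis. ∎

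**Remarks**

1. For fixed $(\alpha,\beta)$, (4.1) shows that the phases are convex hyperbolic polygons in the $\tau$ plane. The phase $(c,d)$ occurs if and only if $\alpha d-\beta c\notin\mathbb Z$. Indeed, it dominates once $t'$ is large, since every other pair then contributes at most $1/4t'$. Orbifolds with $N>1$ never dominate.

2. Section six of [1] treats $z=\tau/2$ and finds a phase for every $(c,d)$. By Theorem 4 only odd $d$ occur, so the diagram is not $SL(2,\mathbb Z)$ invariant, and there is no transition at $\tau=i$. The monomial taken as dominant in [1] is $q^{k(d^2-1)/4}y^{-kd}$. For even $d$, spectral flow maps it to $q^{-k/4}$, so its coefficient is zero.

3. At $z=(\tau+1)/2$ the phases are those with $c+d$ odd. This is the diagram predicted from gravity in [13,14], and Theorem 4 proves it for ${\rm Hilb}^k(K3)$. For the unprotected partition function of a symmetric product, see [15].

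4. Take $\tau=it$ and $z=\alpha\tau+\frac12$ with $0<\alpha<1$. Then $F=\max\big(t\alpha(1-\alpha),\,1/4t\big)$. The Hawking–Page transition is of first order and occurs at $t=1/\big(2\sqrt{\alpha(1-\alpha)}\big)$.

## 5. Conclusions and Future Directions

The sum over orbifold saddles is an asymptotic expansion of the D1/D5 elliptic genus for every $z\notin\Lambda$. It converges exactly at the torsion points, and there it must be completed by the series $\mathcal B_m$. Three questions remain open.

1. We have no geometric interpretation of $\mathcal B_m$. Its terms come from rational points on the real $s$ axis, and they grow exponentially only in $\sqrt k$, as for two-charge states.

2. Theorem 2 excludes every reordering of the saddles, but not a resummation in infinite blocks. It would be interesting to find one that is uniform in $z$ and produces $\mathcal B_m$ as $z$ approaches a torsion point.

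3. For other Calabi–Yau seeds the generating function has further poles. One can ask whether saddles with $N>1$ then dominate anywhere.

## Appendix A. Notation and Conventions

We put $q=e(\tau)$ and $y=e(z)$, and use the functions
$$\Delta=q\prod_{n\ge1}(1-q^n)^{24},\qquad E_2=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n},$$
$$\phi=q\,(y-2+y^{-1})\prod_{n\ge1}(1-q^n)^{20}(1-q^ny)^2(1-q^ny^{-1})^2,$$
$$\theta_{\mu,k}=\sum_{\ell\equiv\mu\,(2k)}q^{\ell^2/4k}y^\ell,\qquad \tilde I_{11}(x)=\sum_{n\ge0}\frac{(x/2)^{2n}}{n!\,(n+11)!},$$
$$Kl(m,n;C)=\sum_{D\in(\mathbb Z/C\mathbb Z)^*}e\Big(\frac{mD+nD^{-1}}C\Big).$$
The constant $K$ and all implied constants may depend on $\tau$ and $z$. In appendices B and C they may also depend on $m$, except in B.4.

## Appendix B. Proof of the Exact Formula

By (2.4) we may take $z=1/\nu$, so that $s=\sigma$. The contour argument adapts the classical ones of [5,6].

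### B.1. Behavior at the cusps

For $g=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in SL(2,\mathbb Z)$ put $J=C\sigma+D$ and $\hat\sigma=g\sigma$. Then $1/J=A-C\hat\sigma$. Apply (i) with the roles of $\tau$ and $\sigma$ exchanged. This gives $f(\sigma)=J^{10}/\Phi(\hat\Omega)$, where
$$\hat\Omega=\begin{pmatrix}\tau-AC/\nu^2&A/\nu\\A/\nu&0\end{pmatrix}+\hat\sigma\,vv^T,\qquad v=\begin{pmatrix}-C/\nu\\1\end{pmatrix}.$$
The matrix $U=\begin{pmatrix}\nu_1&C_1\\p_1&p_2\end{pmatrix}$ has determinant one and sends $v$ to $(0,1/\nu_1)^T$. Multiplying out $U\hat\Omega U^T$ gives, in the notation of (3.1),
$$f(\sigma)=\frac{J^{10}}{\Phi(\tilde\tau,\tilde z,\rho+\hat\sigma/\nu_1^2)}. \tag{B.1}$$

If $g\equiv1\pmod{\nu^2}$, we may take $(p_1,p_2)=(0,1)$. Then (B.1) reads $f(\sigma)=J^{10}f(\hat\sigma)$. So $f$ has weight $-10$ for $\Gamma(\nu^2)$.

For general $g$ we have $\phi(\tilde\tau,\tilde z)\ne0$. Otherwise $\tilde z\in\mathbb Z\tilde\tau+\mathbb Z$, and the denominator of (B.1) would vanish identically. By (ii), at the cusp $r=-D/C$,
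$$f=f_r+O(|J|^{10}),\qquad f_r(\sigma):=\frac{J^{10}\,e(-\rho-\hat\sigma/\nu_1^2)}{\phi(\tilde\tau,\tilde z)}, \tag{B.2}$$
as ${\rm Im}\,\hat\sigma\to\infty$. As a polar part, $f_r$ is independent of all choices. The estimate is uniform in $g$, because $J^{-10}f$ is one of finitely many functions of $\hat\sigma$.

### B.2. Bounds

Write $h={\rm Im}\,\sigma$. Choose $R>1$ so large that the disjoint horodiscs $H_r=\{{\rm Im}\,\hat\sigma\ge R\}$ contain no poles. For finite $r$, $H_r$ is a disc of diameter $1/(RC^2)$ tangent to the real axis at $r$.

The complement of the horodiscs has compact closure modulo $\Gamma(\nu^2)$. We can therefore surround the poles by hyperbolic discs of one fixed radius, disjoint from each other and from the horodiscs.

The function $h^{-5}|f|$ is $\Gamma(\nu^2)$ invariant, and $|J|^2=h/{\rm Im}\,\hat\sigma$. Together with (B.2) this gives three bounds:

* $|f|\le Kh^5$ outside the interiors of all the discs and horodiscs;
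* $|f-f_r|\le Kh^5$ on $H_r$;
* $|f_r|\le Kh^5$ on $\partial H_r$.

Integrating around the disc at $s_P$ gives $|W_m(P)|\ll h_P^6$. Modulo one, these discs are disjoint, lie in a region of finite area, and have Euclidean radius $\asymp h_P$. Hence $\sum_Ph_P^2<\infty$, and $\sum_PW_m(P)$ converges absolutely.

### B.3. The contour

Start from the loop ${\rm Im}\,\sigma=\epsilon$ in the cylinder $\sigma\sim\sigma+1$. Replace each chord that crosses the disc around a pole by the shorter boundary arc. The resulting loop $L_\epsilon$ has length at most $\pi/2$ and height $\asymp\epsilon$. By Cauchy's theorem,
$$\frac{Z_k}{\hat\phi}=\sum_{P\ {\rm above}\ L_\epsilon}W_m(P)+\int_{L_\epsilon}f\,e(-m\sigma)\,d\sigma.$$
The sum tends to the full saddle sum as $\epsilon\to0$.

In the integral, replace $f$ by $f_r$ inside each $H_r$ and by zero elsewhere. By B.2 the error is $O(\epsilon^5)$. Since $f_r$ is holomorphic, we may move each chord of $H_r$ to the arc of $\partial H_r$ above it. That arc contributes $O(C^{-12})$ uniformly in $\epsilon$, and there are at most $C$ cusps with denominator $C$. By dominated convergence the integral tends to the absolutely convergent sum
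$$\sum_{r\in\mathbb Q/\mathbb Z}\ \oint_{\partial H_r}f_r\,e(-m\sigma)\,d\sigma,$$
with each circle oriented clockwise.

On $\partial H_r$ put $\sigma=-D/C+i/(C^2w)$. Then $\hat\sigma=A/C+iw$ and $J^{10}d\sigma=iC^{-12}w^{-12}dw$, and $w$ runs upward along ${\rm Re}\,w=R$. The integral equals
$$\frac{i\,e\big(\frac{mD}C-\frac A{C\nu_1^2}-\rho\big)}{C^{12}\,\phi(\tilde\tau,\tilde z)}\int_{R-i\infty}^{R+i\infty}w^{-12}\exp\Big(\frac{2\pi w}{\nu_1^2}+\frac{2\pi m}{C^2w}\Big)\,dw.$$
Expand in powers of $m$, and use $\int w^{-n-1}e^{xw}dw=2\pi i\,x^n/n!$ for $x>0$. The last integral becomes
$$2\pi i\,(2\pi/\nu_1^2)^{11}\,\tilde I_{11}\big(4\pi\sqrt m/(C\nu_1)\big).$$
This proves (3.2) and (3.3).

### B.4. Size of the Bessel series

Note that $C\nu_1={\rm lcm}(C,\nu)$. This equals $\nu$ for the $\nu$ cusps $r\in\frac1\nu\mathbb Z/\mathbb Z$, and is at least $2\nu$ for all others. Hence
$$\mathcal B_m=\tilde I_{11}(4\pi\sqrt m/\nu)\sum_{r\in\frac1\nu\mathbb Z/\mathbb Z}b_r\,e(-mr)+O\big(e^{2\pi\sqrt m/\nu}\big),$$
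where the $b_r$ are nonzero and independent of $m$. By linear independence of characters, the finite sum is nonzero for some $m$ modulo $\nu$. Since $\tilde I_{11}(x)\asymp x^{-23/2}e^x$ for large $x$, the last claim of Theorem 1 follows. ∎

## Appendix C. Proof of Divergence

We turn a good rational approximation of $z$ into a saddle for which $\Delta(\tau_2)$ is exponentially small. We must also check that the numerator of (2.6) does not compensate.

### C.1. Approximations

Let $\|w\|$ be the distance from $w$ to $\Lambda$. The numbers $M^{1/4}\|Mz\|$, for $M\ge1$, are positive. Their infimum is zero, since by Dirichlet's theorem each $Q$ admits an $M\le Q^2$ with $\|Mz\|\ll1/Q$. So there are infinitely many $M$ at which this sequence is smaller than at all earlier indices.

For such an $M$, write $\xi=Mz-\lambda$ with $\lambda\in\Lambda$ and $|\xi|=\|Mz\|$. The choice of $M$ implies
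$$M\ll|\xi|^{-4},\qquad \|M'z\|\ge2|\xi|\quad\text{for }1\le M'\le M/16. \tag{C.1}$$
No prime $p$ divides both $M$ and $\lambda$, since $M/p$ would then give a smaller value. We let $M\to\infty$ along these indices, so that $\xi\to0$.

### C.2. Choice of $(c,d)$

Put $\omega_0=-itM/(100\,\bar\xi)$. We claim that for large $M$ there is a primitive $\omega=c\tau+d\in\Lambda$ with
$$\omega\equiv\lambda\pmod{M\Lambda},\qquad |\omega-\omega_0|\le\tfrac12|\omega_0|. \tag{C.2}$$

This disc contains a box in the coordinates $(c,d)$ with sides $\gg M/|\xi|$. Fix $c\neq0$ in the required class modulo $M$. Then $d$ ranges over $L\gg1/|\xi|$ consecutive terms of a progression modulo $M$. A prime that divides both $c$ and $M$ divides none of these $d$.

Suppose that $c$ has $\varpi$ prime factors. Inclusion–exclusion over the remaining primes leaves at least $2^{-\varpi}L-2^{\varpi}$ values of $d$ coprime to $c$. By (C.1), $|c|\ll|\omega_0|\ll|\xi|^{-5}$. The divisor bound then gives $4^\varpi=|\xi|^{-o(1)}$, so the count is positive. This proves the claim.

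### C.3. The saddle

Let $\langle w,w'\rangle={\rm Im}(w\bar w')/t$. This pairing is integral on $\Lambda$, and $\alpha'=\langle z,\omega\rangle$. By (C.2),
$$\alpha'=n+x,\qquad n=\frac{\langle\lambda,\omega\rangle}M\in\mathbb Z,\qquad x=\frac{\langle\xi,\omega\rangle}M\in\Big[\frac1{200},\frac3{200}\Big].$$
Take the saddle with interval $[n,n+1]$ and $j=0$. With $\omega'=a\tau+b$, it has
$$\tau_2=\frac{z-n\omega'}\omega,\qquad \tau_1=\tau'-\tau_2,\qquad {\rm Im}\,\tau_2=\frac{xt}{|\omega|^2},\qquad {\rm Im}\,\tau_1=\frac{(1-x)t}{|\omega|^2}.$$

The lattice vector $Mn\omega'-\lambda$ pairs to zero with $\omega$, so it equals $D\omega$ for an integer $D$. By (C.2), $D\equiv-1\pmod M$. Moreover $M\tau_2+D=\xi/\omega$. A modular transformation with bottom row $(M,D)$ therefore takes $\tau_2$ to a point $\tau_2^*$ with
$${\rm Im}\,\tau_2^*=xt/|\xi|^2\longrightarrow\infty. \tag{C.3}$$

Next let $(C,D')$, with $C\ge0$, be the bottom row of a matrix that takes $\tau_1$ to the standard fundamental domain. Put $\xi'=(C\tau_1+D')\omega$, which lies in $-Cz+\Lambda$. We claim that $|\xi'|\ge2|\xi|$.

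If $C=0$, then $|\xi'|=|\omega|$ and the claim is clear. Suppose that $C\ge1$ and $|\xi'|<2|\xi|$. From $C\,{\rm Im}\,\tau_1\le|\xi'/\omega|$ and $|\omega|\le3tM/(200|\xi|)$ we get
$$C\le\frac{2|\xi'||\omega|}t<\frac{3M}{50}<\frac M{16}.$$
But $\|Cz\|\le|\xi'|<2|\xi|$, which contradicts (C.1).

### C.4. The amplitude

For $g\in SL(2,\mathbb Z)$ with automorphy factor $J$ at $w$, the transformation law of $E_2$ gives
$$|E_2(w)-J^{-2}E_2(gw)|\le\frac6{\pi\,{\rm Im}\,w}.$$
We have $|E_2|\le2$ on the fundamental domain, and $E_2(\tau_2^*)\to1$. Therefore
$$|m+E_2(\tau_1)+E_2(\tau_2)|\ge|\omega|^2\Big(\frac{1-o(1)}{|\xi|^2}-\frac2{4|\xi|^2}-O(1)\Big)-m\ge1$$
for large $M$.

Since $({\rm Im}\,w)^6|\Delta(w)|$ is bounded, $|\Delta(\tau_1)|\ll|\omega|^{12}$. By (C.3),
$$|\Delta(\tau_2)|\ll|\omega/\xi|^{12}\,e^{-2\pi xt/|\xi|^2}.$$
Also $|e(-ms_P)|\ge1$ and $|\omega|\ll|\xi|^{-5}$. Substituting in (2.6),
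$$|W_m(P)|\gg|\xi|^{82}\exp\Big(\frac{\pi t}{100\,|\xi|^2}\Big).$$
Finally $h_P\asymp|\omega|^{-2}\gg|\xi|^{10}$, and $h_P\to0$ as $M\to\infty$. This proves Theorem 2. ∎

## Appendix D. Proof of the Truncation Bound

We use a minimum modulus argument. Put $p=e(s)$ and $G(p)=1/(p\,f(s))$. This function is holomorphic for $|p|<1$, and $G(0)=\hat\phi\neq0$. By (i), $|G|\le K\epsilon^{-5}$ on $|p|\le e^{-2\pi\epsilon}$ for small $\epsilon$. The function
$$g(w)=\frac{\epsilon^5}K\,G(e^{-2\pi\epsilon}w)$$
is therefore bounded by one on the unit disc, and $L:=-\log|g(0)|=O(\log\frac1\epsilon)$.

Write $g=b\,g_0$, where $b$ is a finite Blaschke product and $g_0$ has no zeros in the open disc. Then $|g_0|\le1$. Let the zeros of $b$ have moduli $1-\delta_i$. Since $|b(0)|\ge|g(0)|$, we have $\sum_i\delta_i\le L$.

Consider the circle $|w|=1-x$, with $\epsilon\le x\le2\epsilon$. On it, Harnack's inequality gives $-\log|g_0|\le2L/\epsilon$, while
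$$-\log|b|\le\sum_i\log\frac{x+\delta_i}{|x-\delta_i|}.$$
For every $\delta>0$ we have
$$\int_\epsilon^{2\epsilon}\log\frac{x+\delta}{|x-\delta|}\,dx\ll\delta.$$
Indeed, if $\delta\le\epsilon/2$ the integrand is at most $4\delta/\epsilon$. Otherwise enlarge the range of integration to $[0,4\delta]$ and rescale.

Averaging over $x$, we find a circle on which $-\log|g|\ll L/\epsilon$. It corresponds to a height $\eta\in[\epsilon,2\epsilon]$ at which $f$ has no poles and
$$|f|\le\exp O\big(\epsilon^{-1}\log\epsilon^{-1}\big).$$
The remainder in (2.7) is then at most $\exp\big(4\pi m\epsilon+O(\epsilon^{-1}\log\epsilon^{-1})\big)$. Taking $\epsilon=\sqrt{(\log k)/k}$ proves Theorem 3. ∎
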